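# The optimal amplitude for off-shell $W$ fusion and its high energy behaviour

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tree-level amplitude for $W^+W^-\to ZZ$, with spacelike $W$ bosons, that best approximates the complete process $f_1f_2\to f_1'f_2'ZZ$ at high energy. It is an orthogonal projection of the eikonal limit of the complete amplitude. It is gauge independent, depends only on the boson momenta, is defined for each $Z$ polarization, and contains the Higgs graph unchanged. Its interference with the background has no logarithmic term, and every other amplitude of the same form leaves a larger background. We prove that it is well behaved over the whole phase space, at all energies and virtualities. Its total cross section grows as $\ln^2s$, with a coefficient that we calculate.

## 1 Introduction

Vector boson scattering, at the LHC or at a multi-TeV lepton collider, tests how the Higgs boson controls the growth of electroweak amplitudes. The subprocess

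$$W(p_1)\,W(p_2)\to Z(k_1)\,Z(k_2)\tag{1.1}$$

is accessible only inside a reaction such as

$$f_1(q_1)\,f_2(q_2)\to f_1'(q_3)\,f_2'(q_4)\,Z(k_1)\,Z(k_2),\tag{1.2}$$

where $p_1=q_1-q_3$ and $p_2=q_2-q_4$ are spacelike. The six fusion graphs then contain terms proportional to $W_i=p_i^2-M_W^2$ which grow as a power of the energy [1]. These terms cancel against 28 graphs in which a fermion radiates a $Z$.

Philippides and Stirling [2] used the pinch technique to extract a gauge-independent fusion part from the unpolarized squared matrix element. Their expression is not given as a sum of squares of amplitudes. Its high energy behaviour and its accuracy were checked numerically, and its growth was identified as $\ln s$.

Other work has followed three lines. The effective $W$ approximation [3] has been derived for hard scattering, with virtualities small compared with the transverse momenta of the produced bosons [4]. It is unreliable outside that region [5]. The Feynman-diagram gauge removes the power growth graph by graph [6], but its fusion graphs depend on a choice of frame and can interfere strongly with the others [7]. Finally, the Regge limit gives gauge-invariant off-shell amplitudes [8], including electroweak ones [9]. These depend nonlinearly on the fermion directions, so they do not define a tensor for the subprocess (1.1).

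We ask which tensor is best. Write the complete amplitude as $g^4\mathcal A/(2W_1W_2)$, and let $V$ and $U$ be the two left-handed fermion currents without couplings. By a *fusion amplitude* we mean an approximation to $\mathcal A$ of the form

$$T(V,U)=T_{\alpha\beta}(p_1,p_2,k_1,k_2)\,V^\alpha U^\beta .\tag{1.3}$$

This class includes the fusion graphs in any covariant gauge, or in any gauge whose reference vectors are built from the boson momenta. It also includes the pinched graphs of [2] and the on-shell projections of [3]. It excludes gauges tied to the beam directions.

We construct a fusion amplitude $\hat T$ with the following properties.

1. At each boson configuration it is the unique fusion amplitude that minimizes the leading term of the background cross section as $s\to\infty$. The minimum is nonzero almost everywhere.
2. At each configuration, signal and background grow as $\ln s$, while their interference stays bounded.
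3. With no cuts, each octave of $M_{ZZ}^2$ contributes at most a constant times $\ln(s/M_{ZZ}^2)$ to the signal, at every energy.
4. The total signal grows as $\ln^2s$. The complete cross section also grows faster than $\ln s$, so the single logarithm of [2] is not its asymptotic behaviour.
5. In the hard region $\hat T$ reduces to the effective $W$ amplitude, at every $s$.

The eikonal limit that we use is standard [8, 9]. The projection, its optimality and the uniform bounds are, to our knowledge, new.

In Section 2 we construct $\hat T$ and prove that it is optimal. In Section 3 we study its cross section. Section 4 contains our conclusions.

## 2 An optimal amplitude for off-shell $W$ fusion

We work at tree level with massless fermions. We keep the 34 graphs with charged $t$-channel exchange. They form the complete amplitude for $e^-\mu^+\to\nu_e\bar\nu_\mu ZZ$, and are therefore gauge invariant.

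We write $M=M_W$, $m=M_Z$ and $c=M/m$, and use the fact that $c^2\ge1/2$. We also set

$$Q_i^2=-p_i^2,\qquad \hat s=(k_1+k_2)^2,\qquad \ell_i=p_1-k_i,$$
$$D_i=\ell_i^2-M^2,\qquad D_H=\hat s-M_H^2+iM_H\Gamma_H .$$

We assume $M_H<2m$ or $\Gamma_H>0$, so that $\hat s/|D_H|$ is bounded. The pair $(i,j)$ always stands for $(1,2)$ or $(2,1)$. The sign $\lesssim$ denotes an inequality up to a constant that depends only on ratios of masses and widths.

The construction has three steps. Readers interested only in the outcome will find it in Eqs. (2.17)–(2.22).

*The 1st step: the fermion phase space*

We fix the boson momenta and describe the fermions by the usual Breit-frame variables [10]. In the plane spanned by $p_1$ and $p_2$, let $t_i$ be the future unit vector orthogonal to $p_i$. Then, for some $\eta>0$,

$$p_1\cdot p_2=Q_1Q_2\cosh\eta,\qquad t_1\cdot t_2=\cosh\eta,\qquad t_i\cdot p_j=Q_j\sinh\eta .$$

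Let $\hat e(\phi)$ be the unit vector with azimuth $\phi$ in the orthogonal plane. The incoming momenta are

$$q_i=\tfrac12(p_i+Q_iu_i),\qquad u_i=C_it_i+S_i\hat e(\phi_i),\qquad S_i=\sqrt{C_i^2-1}.\tag{2.1}$$

The current $V$ is null, is orthogonal to $q_1$ and $q_3$, and has $V\cdot V^*=-2Q_1^2$. With a suitable spinor phase it is therefore

$$V=Q_1\left[S_1t_1+C_1\hat e(\phi_1)\pm i\hat e'(\phi_1)\right],\tag{2.2}$$

and similarly for $U$. With $\phi=\phi_1-\phi_2$, the condition $s=2q_1\cdot q_2$ reads

$$\frac{2s}{Q_1Q_2}=(1+C_1C_2)\cosh\eta+(C_1+C_2)\sinh\eta-S_1S_2\cos\phi\ \ge\ u_1\cdot u_2 .\tag{2.3}$$

Put $\omega=q_1\cdot p_2=\frac12Q_1Q_2(\cosh\eta+C_1\sinh\eta)$. In light-cone variables,

$$d^4q_4\,\delta(q_4^2)=\frac{dQ_2^2\,d\omega\,d\chi_0}{2s},\qquad d^4q_3\,\delta(q_3^2)=\frac{dQ_1^2\,d\hat s\,d\chi}{8\omega}.$$

Here $\chi_0$ is the overall azimuth, and $\chi$ is the azimuth between $q_2$ and $q_3$ about the $(q_1,p_2)$ plane. Including the spin average and the symmetry factor, the cross section is

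$$\sigma=\frac{g^8}{(8\pi)^4}\int db\sum_{\rm pol}\|\mathcal A\|_s^2,\qquad db=\frac{dQ_1^2\,dQ_2^2\,d\hat s\,d\Phi_2}{W_1^2W_2^2},\qquad \|\mathcal A\|_s^2=\int d\mu_s\left|\frac{\mathcal A}{2s}\right|^2 .\tag{2.4}$$

The $Z$ polarizations are held fixed with the boson momenta, and

$$d\mu_s=\frac{d\omega}{\omega}\frac{d\phi_1d\chi}{(2\pi)^2}=\frac{Q_1Q_2\sinh\eta}{2}\,\delta(s-2q_1\cdot q_2)\,\frac{dC_1dC_2\,d\phi_1d\phi_2}{(2\pi)^2}.\tag{2.5}$$

The two forms agree because integrating the delta function over $u_2$ at fixed $q_1$ gives $d\chi/\omega$. Since $Q_1Q_2e^\eta\le2\omega\le s$, the total measure is

$$L=\ln\frac{s}{Q_1Q_2e^\eta}\le\ln\frac s{\hat s}.\tag{2.6}$$

The inequality holds because $Q_1Q_2\cosh\eta$ and $Q_1Q_2\sinh\eta$ are both at least $\hat s/2$.

To find the large-$s$ form of the measure, define

$$n_i=t_i+\hat e(\phi_i),\qquad n_1\cdot n_2=\cosh\eta-\cos\phi,\qquad d\nu=\frac{\sinh\eta}{n_1\cdot n_2}\frac{d\phi_1d\phi_2}{(2\pi)^2},\tag{2.7}$$

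and put $\delta=1/C_1+1/C_2$. Suppose that $F=F_0(\phi_1,\phi_2)+O(\delta)$ with $F_0$ bounded. Then, uniformly for $\eta\ge\eta_0>0$,

$$\int F\,d\mu_s=L\int F_0\,d\nu+O(1).\tag{2.8}$$

To prove this, note that the distribution of $C_1$ is $d\omega/\omega\le dC_1/C_1$. The same bound holds for $C_2$ by symmetry. Hence $\int\delta\,d\mu_s\le2$, and the strips $C_i<C_0$ have total measure at most $2\ln C_0$.

Take $C_0$ large and fixed. Outside the strips, the $C_2$ derivative of (2.3) is $C_1\,n_1\cdot n_2\,[1+O(\delta)]$. Thus $d\mu_s=d\nu\,d\ln C_1\,[1+O(\delta)]$. At fixed angles $\ln C_1$ runs over an interval of length $L+O(1)$, and (2.8) follows.

*The 2nd step: the eikonal amplitude*

At fixed boson momenta, $\mathcal A$ has no singularities in the fermion variables. The only denominators in question are of the form $(q_1-k)^2$, with $k=k_i$ or $k_1+k_2$. Writing $k=x'q_1+y'q_2+k_\perp$ gives

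$$(q_1-k)^2=-(1-x')y's-|k_\perp|^2<0,$$

since $y'>0$ and $1-x'\ge Q_2^2/s$.

For large $C_1$, both $2q_1$ and $2q_3$ equal $Q_1C_1n_1+O(1)$. Emission of a $Z$ from this line then reduces to an eikonal factor, with corrections of relative order $1/C_1$. The $Z$ couplings of the incoming and outgoing fermion differ by that of the $W$. In units of the latter, the two lines give factors $-a_i$ and $-b_i$, where

$$a_i=\frac{n_1\cdot\epsilon_i}{n_1\cdot k_i},\qquad b_i=\frac{n_2\cdot\epsilon_i}{n_2\cdot k_i}.$$

Two emissions from one line give the product of the factors. Consequently

$$\frac{\mathcal A}{2s}=\frac{E(n_1,n_2)}{n_1\cdot n_2}+O(\delta),\tag{2.9}$$

where $E$ is the sum of the 34 graphs with eikonal fermion lines.

To write $E$ explicitly, define

$$\begin{aligned}
X_i&=[(2p_1-k_i)\cdot\epsilon_i-W_1a_i]\,n_1+2(n_1\cdot k_i)\,\epsilon_i-2(n_1\cdot\epsilon_i)\,k_i,\\
Y_i&=[(2p_2-k_i)\cdot\epsilon_i-W_2b_i]\,n_2+2(n_2\cdot k_i)\,\epsilon_i-2(n_2\cdot\epsilon_i)\,k_i .
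\end{aligned}\tag{2.10}$$

In the Feynman gauge, the graphs with a $W$ propagator $1/D_i$ add up to

$$\frac{c^2}{D_i}\,[X_i-(n_1\cdot\epsilon_i)\ell_i]\cdot[Y_j+(n_2\cdot\epsilon_j)\ell_i].$$

We have $X_i\cdot\ell_i=(D_i+m^2)\,n_1\cdot\epsilon_i$ and $Y_j\cdot\ell_i=-(D_i+m^2)\,n_2\cdot\epsilon_j$. The product of the brackets is therefore

$$X_i\cdot Y_j+(D_i+2m^2-M^2)(n_1\cdot\epsilon_i)(n_2\cdot\epsilon_j).$$

The terms in $D_i$ cancel two of the three terms of the quartic vertex. The mass terms combine with the Goldstone graphs through $c^2(2m^2-M^2)+(1-c^2)^2m^2=m^2$. We obtain

$$E=c^2G+B,\tag{2.11}$$

$$G=\sum_i\frac{X_i\cdot Y_j}{D_i}+(2\epsilon_1\cdot\epsilon_2-W_1a_1a_2-W_2b_1b_2)\,n_1\cdot n_2,\tag{2.12}$$

$$B=m^2\left[\sum_i\frac{(n_1\cdot\epsilon_i)(n_2\cdot\epsilon_j)}{D_i}+\frac{(\epsilon_1\cdot\epsilon_2)(n_1\cdot n_2)}{D_H}\right].\tag{2.13}$$

This is the grouping of terms familiar from the background Feynman gauge [11].

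Under $\epsilon_1\to k_1$ we have $X_1\to-D_1n_1$ and $Y_1\to-D_2n_2$. Moreover,

$$n_1\cdot Y_2+n_2\cdot X_2=(2k_1\cdot\epsilon_2-W_1a_2-W_2b_2)\,n_1\cdot n_2$$

for any $\epsilon_2$. Hence $G$ is invariant under shifts of $\epsilon_i$ along $k_i$. This also checks the signs of the eikonal terms.

*The 3rd step: the projection*

Equations (2.8) and (2.9) single out the inner product

$$\langle F,F'\rangle=\int d\nu\,\frac{F^*F'}{(n_1\cdot n_2)^2},\qquad \|F\|^2=\langle F,F\rangle .\tag{2.14}$$

We identify tensors that agree on conserved currents. The functions $T(n_1,n_2)$ then form a nine-dimensional space, spanned by $e^{i(l_1\phi_1+l_2\phi_2)}$ with $l_1,l_2\in\{0,\pm1\}$.

Although (2.14) arises at infinite energy, it controls a fusion amplitude at every energy. Introduce the angle $\psi$ by

$$\cos\psi=\frac{\cosh\eta\cos\phi-1}{\cosh\eta-\cos\phi},\qquad \sin\psi=\frac{\sinh\eta\sin\phi}{\cosh\eta-\cos\phi},\qquad d\nu=\frac{d\psi\,d\phi_2}{(2\pi)^2}.\tag{2.15}$$

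The ratio $T(n_1,n_2)/n_1\cdot n_2$ is a combination of the 15 orthonormal functions $e^{i(J\phi_2+l\psi)}$, with $|J|\le2$ and $|l|\le1$. The Schwarz inequality gives

$$|T(n_1,n_2)|\le\sqrt{15}\,\|T\|\;n_1\cdot n_2 .$$

By homogeneity this holds for all future null vectors $n_i$ orthogonal to $p_i$.

The real and imaginary parts of $V/Q_1$ are unit vectors $w$ orthogonal to $p_1$ and $u_1$. Each is half the difference of the two future null vectors $u_1\pm w$. The same is true of $U$. Therefore $|T(V,U)|\le4\sqrt{15}\,\|T\|\,Q_1Q_2\,u_1\cdot u_2$. By (2.3), every physical event satisfies

$$\left|\frac{T(V,U)}{2s}\right|\le4\sqrt{15}\,\|T\|.\tag{2.16}$$

We now define the signal amplitude:

$$\boxed{\ \hat T=\text{the orthogonal projection of }E\text{ on the fusion amplitudes, with respect to (2.14).}\ }\tag{2.17}$$

In terms of Fourier coefficients in $(\phi_1,\phi_2)$, it is the solution of

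$$\sum_l\gamma_{l-l_1}\,(E-\hat T)_{l,\;l_1+l_2-l}=0,\qquad l_1,l_2\in\{0,\pm1\},\tag{2.18}$$

$$\gamma_l=\frac{e^{-|l|\eta}}{2\sinh^2\eta}\left(l^2-1+3|l|\coth\eta+3\coth^2\eta\right).\tag{2.19}$$

The $\gamma_l$ are the Fourier coefficients of $\sinh\eta/(\cosh\eta-\cos\phi)^3$. They follow from $1/(\cosh\eta-\cos\phi)=\sum_le^{-|l|\eta+il\phi}/\sinh\eta$ by differentiating twice with respect to $\cosh\eta$.

The system (2.18) splits into positive definite blocks of sizes $1,2,3,2,1$. The only angular denominators in $E$ are

$$\frac1{n_i\cdot k}=\frac1{\kappa}\sum_l\left(\frac{k_T}{t_i\cdot k+\kappa}\right)^{|l|}e^{il(\phi_i-\phi_k)},\qquad \kappa=\sqrt{m^2+(p_i\cdot k)^2/Q_i^2},$$

where $k$ is either $Z$ momentum, with component $k_T\hat e(\phi_k)$ orthogonal to $p_1$ and $p_2$. All the sums in (2.18) are thus geometric series or their derivatives. It follows that $\hat T$ is an algebraic function of the boson momenta, regular throughout the physical region with $Q_i>0$.

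The amplitude $\hat T$ is gauge independent, because $E$ is a limit of an $S$-matrix element. It does not depend on the fermion hypercharges. The projection leaves every fusion graph unchanged, including the Higgs graph. Hence $\hat T$ differs from the six fusion graphs only by terms with an explicit factor $W_1$ or $W_2$.

We can now prove optimality. Equations (2.2) and (2.3) give, uniformly for $\eta\ge\eta_0$,

$$\frac{T(V,U)}{2s}=\frac{T(n_1,n_2)}{n_1\cdot n_2}+O(\delta\|T\|).$$

Combining this with (2.8) and (2.9), we find at each boson configuration

$$\|T\|_s^2=[L+O(1)]\,\|T\|^2,\qquad \langle T,\mathcal A-\hat T\rangle_s=O(\|T\|).\tag{2.20}$$

The first estimate is uniform for $\eta\ge\eta_0$. The second uses $\langle T,E-\hat T\rangle=0$. For $T=\hat T$ it says that the interference of signal and background has no logarithm.

For any $s$-independent $T$, the same argument gives

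$$\boxed{\ \|\mathcal A-T\|_s^2=L\left(\|E-\hat T\|^2+\|T-\hat T\|^2\right)+O(1).\ }\tag{2.21}$$

Any other choice of signal therefore leaves an extra background that grows as $\ln s$.

Allowing the tensor to depend on $s$ gains nothing asymptotically. Let $\hat T_s$ minimize $\|\mathcal A-T\|_s$ exactly, and put $T'=\hat T_s-\hat T$. Then $\|T'\|_s^2=\langle T',\mathcal A-\hat T\rangle_s$, so (2.20) gives $\|T'\|=O(1/L)$. Thus

$$\|\mathcal A-\hat T\|_s^2-\min_T\|\mathcal A-T\|_s^2=\|T'\|_s^2=O(1/L).\tag{2.22}$$

## 3 The process $f_1f_2\to f_1'f_2'ZZ$ at high energy

Let $\sigma_{\rm sig}$ be the cross section (2.4) with $\mathcal A$ replaced by $\hat T(V,U)$. A projection cannot increase a norm, so (2.6) and (2.16) give

$$\|\hat T\|_s^2\le240\,\|E\|^2\,\ln(s/\hat s).\tag{3.1}$$

It remains to bound $E$ over the whole phase space. This requires two cancellations, one in $G$ and one in $B$.

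*The gauge cancellation*

Rescale the null vectors so that $n_1\cdot n_2=1$, and write

$$p_1=\alpha n_1+p_{1\perp},\qquad p_2=\beta n_2+p_{2\perp},\qquad k_i=\alpha_in_1+\beta_in_2+k_{i\perp}.$$

Products of transverse vectors are Euclidean. We use the shifted polarizations $\tilde\epsilon_i=\epsilon_i-a_ik_i$, with transverse parts $e_{i\perp}$, and put $\lambda_i=-ma_i$. The normalization of $\epsilon_i$ is then $|e_{i\perp}|^2+|\lambda_i|^2=1$.

As in dimensional reduction, we treat the masses as extra momentum components. With $m_0^2=M^2-m^2/2$, define

$$\begin{aligned}
\mathbf k_1&=(k_{1\perp};m,0,0),&\mathbf e_1&=(e_{1\perp};\lambda_1,0,0),&\mathbf p_1&=(p_{1\perp};\tfrac m2,\tfrac m2,m_0),\\
\mathbf k_2&=(k_{2\perp};0,m,0),&\mathbf e_2&=(e_{2\perp};0,\lambda_2,0),&\mathbf p_2&=(p_{2\perp};\tfrac m2,\tfrac m2,-m_0).
\end{aligned}$$

Put $\boldsymbol\ell_i=\mathbf p_1-\mathbf k_i=\mathbf k_j-\mathbf p_2$, $\mu_i=|\mathbf k_i|$ and $z_i=2\alpha_j\beta_i$. Then

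$$W_i=-\mathbf p_i^2,\qquad D_i=-(z_i+\boldsymbol\ell_i^2),\qquad z_1z_2=\mu_1^2\mu_2^2 .$$

Let $R_{\mathbf v}$ be the reflection that reverses $\mathbf v$. We shall also need

$$h_i=\frac{2\mathbf k_i\cdot\mathbf e_i}{\mu_i^2},\qquad \bar{\mathbf e}_i=R_{\mathbf k_i}\mathbf e_i=\mathbf e_i-h_i\mathbf k_i,\qquad \theta_i=\frac{\boldsymbol\ell_i^2}{z_i+\boldsymbol\ell_i^2},\qquad r=\frac{|\mathbf p_1||\mathbf p_2|}{\mu_1\mu_2}.$$

The relation $k_i\cdot\tilde\epsilon_i=m\lambda_i$ gives $\tilde\epsilon_i=\alpha_ih_in_1+e_{i\perp}$. With these polarizations, (2.10) becomes

$$X_i=-2(\boldsymbol\ell_i\cdot\mathbf e_i)\,n_1+2\beta_ie_{i\perp},\qquad n_1\cdot Y_j=-h_jD_i+2\boldsymbol\ell_i\cdot\bar{\mathbf e}_j,\qquad Y_{j\perp}=2\alpha_j\bar e_{j\perp}.$$

In the second equation we used

$$\mathbf p_2^2h_j-2\mathbf p_2\cdot\mathbf e_j=\boldsymbol\ell_i^2h_j+2\boldsymbol\ell_i\cdot\bar{\mathbf e}_j .\tag{3.2}$$

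Substitution in (2.12) gives

$$G=G_0-2\theta_1I_1-2\theta_2I_2,\qquad I_i=\mathbf e_i\cdot R_{\boldsymbol\ell_i}\bar{\mathbf e}_j,\qquad |I_i|\le1,$$

$$G_0=2\sum_i\left[(\boldsymbol\ell_i\cdot\mathbf e_i)h_j+\mathbf e_i\cdot\bar{\mathbf e}_j\right]-2\mathbf e_1\cdot\mathbf e_2+\mathbf p_2^2h_1h_2 .$$

Using (3.2) again, the combinations $G_i=G_0-2I_i$ factorize into two Lipatov vertices [8]:

$$G_i=\frac{4}{\boldsymbol\ell_i^2}\left[\Big(\boldsymbol\ell_i+\frac{\boldsymbol\ell_i^2}{\mu_i^2}\mathbf k_i\Big)\cdot\mathbf e_i\right]\left[\Big(\frac{\mathbf p_2^2}{\mu_j^2}\mathbf k_j-\mathbf p_2\Big)\cdot\mathbf e_j\right].\tag{3.3}$$

The vectors in round brackets have lengths $|\boldsymbol\ell_i||\mathbf p_1|/\mu_i$ and $|\boldsymbol\ell_i||\mathbf p_2|/\mu_j$. Hence $|G_i|\le4r$. We now write

$$G=(1-\theta_2)G_1+\theta_2G_2+2(1-\theta_1-\theta_2)I_1 .\tag{3.4}$$

The Schwarz inequality, applied to the denominator, gives

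$$|1-\theta_1-\theta_2|=\frac{|\mu_1^2\mu_2^2-\boldsymbol\ell_1^2\boldsymbol\ell_2^2|}{(z_1+\boldsymbol\ell_1^2)(z_2+\boldsymbol\ell_2^2)}\le\frac{\big|\mu_1\mu_2-|\boldsymbol\ell_1||\boldsymbol\ell_2|\big|}{\mu_1\mu_2+|\boldsymbol\ell_1||\boldsymbol\ell_2|}\le r .\tag{3.5}$$

For the last step, note that $|\mathbf u-\mathbf v||\mathbf u+\mathbf v|$ is the trace norm of $\mathbf u\mathbf u^T-\mathbf v\mathbf v^T$, and so obeys the triangle inequality. Apply this to $\frac12(\mathbf p_1+\mathbf p_2)$, $\frac12(\mathbf p_1-\mathbf p_2)$ and $\frac12(\mathbf k_1-\mathbf k_2)$. The three distances are $|\mathbf p_1||\mathbf p_2|$, $\mu_1\mu_2$ and $|\boldsymbol\ell_1||\boldsymbol\ell_2|$.

We conclude that, for all physical momenta and polarizations,

$$|G|\le6r .\tag{3.6}$$

*The Higgs cancellation*

Put $N=m^2\epsilon_1\cdot\epsilon_2$. In the $ZZ$ rest frame one sees that $|N|\le k_1\cdot k_2\le\hat s/2$. Equation (2.13) becomes

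$$B=-\tfrac12\sum_i(1-\theta_i)\,\lambda_i(\lambda_j-mh_j)+\frac N{D_H}.$$

Since $\lambda_j-mh_j$ is a component of the unit vector $\bar{\mathbf e}_j$, we have $|B|\lesssim1$.

To improve this, let $K_\perp=p_{1\perp}+p_{2\perp}$, $K=|K_\perp|$ and $x_i=\alpha_i/\alpha$. Expanding $m\epsilon_i=m\tilde\epsilon_i-\lambda_ik_i$ and using $2\alpha\beta=\hat s+K^2$, we find

$$N=\frac{\hat s}2\Big[\lambda_1\lambda_2-m\sum_ix_ih_i\lambda_j\Big]+N',$$

$$N'=m^2(\lambda_1\lambda_2-e_{1\perp}\cdot e_{2\perp})+m\sum_i\lambda_j\left(e_{i\perp}\cdot K_\perp-\tfrac12x_ih_iK^2\right).$$

Therefore

$$B=-\tfrac12\lambda_1\lambda_2(1-\theta_1-\theta_2)+\frac m2\sum_i(1-\theta_j-x_i)h_i\lambda_j+\frac{N'}{\hat s}+N\Big(\frac1{D_H}-\frac1{\hat s}\Big).\tag{3.7}$$

The first term is at most $r/2$ in modulus, by (3.5). The fourth is $\lesssim m^2/\hat s$.

In the second term $x_i=z_j/(z_j+\mu_j^2)$. Using $(z+a^2)(z+b^2)\ge z(a+b)^2$, we get

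$$|1-\theta_j-x_i|\le\frac{\big||\boldsymbol\ell_j|-\mu_j\big|}{|\boldsymbol\ell_j|+\mu_j}\le\frac{|\mathbf p_1|}{\mu_j}.$$

Since $|h_i|\le2/\mu_i$ and $|\mathbf p_2|\ge M$, this term is at most $2r/c$.

For the third term, $|N'|\le m^2+2mK+m\sum_ix_iK^2/\mu_i$. If $\mu_i\ge K$, the summand is at most $K$. If $\mu_i<K$, we use

$$x_1x_2\,\hat s=|k_{i\perp}-x_iK_\perp|^2+m^2 .$$

This implies $x_iK^2\le K\mu_i+K\sqrt{x_i\hat s}$, and hence $x_iK^2\le2K\mu_i+\hat s$. In this case we also have $\mu_j<2K\le4\max_a|\mathbf p_a|$, so that $m/\mu_i\le4r/c$. In both cases,

$$\frac{m\,x_iK^2}{\mu_i\hat s}\le\frac{2mK}{\hat s}+\frac{4r}c .$$

Combining these estimates with $|B|\lesssim1$ and (3.6), we arrive at

$$|E|\lesssim r+r_H,\qquad r_H=\min\left\{1,\frac{m(m+K)}{\hat s}\right\}.\tag{3.8}$$

*The invariant mass distribution*

Evaluating $p_1\cdot p_2$ in the present variables shows that $\psi$ in (2.15) is the angle between $p_{1\perp}$ and $p_{2\perp}$. The remaining azimuth in $d\nu$ can be absorbed in $d\Phi_2$. With $y$ the rapidity difference of the $Z$ bosons,

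$$db\,d\nu=\frac{d^2p_{1\perp}d^2p_{2\perp}}{\pi^2W_1^2W_2^2}\,d\hat s\,d\Phi_2,\qquad d\hat s\,d\Phi_2=\frac{d^2k_{1\perp}\,dy}{8\pi^2}.$$

The integral of $r_H^2$ over all these variables is finite, because $\int d\Phi_2\le1/8\pi$ and $\int r_H^2\,d\hat s\le2m(m+K)$. Per unit $y$, the integral of $r^2$ is proportional to

$$\int\frac{d^2p_{1\perp}d^2p_{2\perp}d^2k_{1\perp}}{\mathbf p_1^2\,\mathbf p_2^2\,\mu_1^2\,\mu_2^2}=(2\pi)^2\int d^2x\;K_0^2(M|x|)\,K_0^2(m|x|)<\infty,\tag{3.9}$$

where $K_0$ is the modified Bessel function.

Now $\hat s=2m^2+2\mu_1\mu_2\cosh y-2k_{1\perp}\cdot k_{2\perp}$. At fixed transverse momenta this implies

$$\hat s\ge m^2e^{|y|},\qquad \frac{d\ln\hat s}{d|y|}\ge\tanh\frac{|y|}2 .$$

An octave in $\hat s$ therefore covers a set of $y$ values of length at most 6. Equations (3.1) and (3.8) then give, for all $s\ge s_1\ge4m^2$,

$$\boxed{\ \sigma_{\rm sig}(s_1\le M_{ZZ}^2\le2s_1)\lesssim\frac{g^8}{M^2}\ln\frac s{s_1}.\ }\tag{3.10}$$

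The continuum in any fixed mass window thus grows no faster than on-shell Higgs production, which is itself proportional to $\ln s$. Summing over octaves gives $\sigma_{\rm sig}=O(\ln^2s)$.

*The total cross section*

We next calculate the coefficient of $\ln^2s$. Consider the region

$$M/\Lambda\le Q_i\le\Lambda M,\qquad \min_i|\ell_i^2|\le\Lambda^2M^2 .$$

Because $\min_iz_i\le\mu_1\mu_2$, its complement lies in a $y$-independent set of transverse momenta that shrinks to a null set as $\Lambda\to\infty$. By (3.9), the complement contributes at most $\varepsilon(\Lambda)\ln^2s+O(\ln s)$, with $\varepsilon(\Lambda)\to0$. By (3.10), any bounded range of $\hat s$ contributes $O(\ln s)$.

It therefore suffices to take $\hat s\to\infty$ at fixed $Q_i$ and $\tau=-\ell_1^2$, and to double the result for the crossed region. The following limits are uniform at fixed $\Lambda$. We have $\eta\to\infty$, $\theta_1,x_1\to1$ and $\theta_2,x_2\to0$. Equations (3.4) and (3.7) give $G\to G_1$ and $B\to0$. Reflecting both vectors in the first bracket of (3.3) by $R_{\mathbf k_1}$, we obtain

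$$E\to-\frac{4c^2}{\tau+M^2}\,(v_1\cdot\bar{\mathbf e}_1)(v_2\cdot\mathbf e_2),\qquad v_i=\frac{Q_i^2+M^2}{\mu_i^2}\,(k_{i\perp},m)-\Big(p_{i\perp},\frac m2\Big).\tag{3.11}$$

Here only the three nonzero components of each polarization are kept.

In this limit the plane of the vectors $\hat e(\phi)$ maps isometrically onto the $\perp$ plane. We have $p_{i\perp}\to-Q_i\hat e(\phi_i)$, while $\ell_{1\perp}$ tends to a fixed vector of length $\ell=\sqrt\tau$. For $Z(k_2)$ we use the angle-independent polarizations

$$w-\frac{w\cdot k_2}{t_1\cdot k_2}\,t_1,\qquad \frac{k_2}m-\frac{m\,t_1}{t_1\cdot k_2},$$

with $w$ a unit vector in that plane. They give $\mathbf e_2\to(w,0)$ and $(0,-1)$. The same construction with $t_2$ gives a constant basis for $\bar{\mathbf e}_1$.

The weight in (2.14) becomes flat. The projection then keeps just the Fourier modes $v^{(l)}$ with $|l|\le1$ of each $v_i$ in its own azimuth.

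To evaluate them, drop the index $i$ and put

$$\Delta=\sqrt{(Q^2+\tau+m^2)^2-4Q^2\tau},\qquad \rho=\frac{2Q\ell}{Q^2+\tau+m^2+\Delta}.$$

With a suitable origin for the azimuth, $k_\perp=Qe^{i\phi}-\ell$ in complex notation, and $1/\mu^2=\sum_l\rho^{|l|}e^{il\phi}/\Delta$. The lengths found below (3.3) give

$$\sum_l|v^{(l)}|^2=\frac{(Q^2+M^2)(\tau+M^2)}\Delta-M^2+\frac{m^2}4 .\tag{3.12}$$

For $l\ge2$, the identity $(Q/\rho-\ell)(Q\rho-\ell)=-m^2$ gives

$$\frac{|v^{(l)}|^2+|v^{(-l)}|^2}{(Q^2+M^2)^2}=\frac{\rho^{2l}}{\Delta^2}\left[\Big(\frac Q\rho-\ell\Big)^2+(Q\rho-\ell)^2+2m^2\right]=\frac{\rho^{2l}}\tau .\tag{3.13}$$

The sum of (3.13) over $l\ge2$ is $Q\rho^3/(\ell\Delta)$.

We need the integral $\Phi(\tau)=\int dQ^2\,(Q^2+M^2)^{-2}\sum_{|l|\le1}|v^{(l)}|^2$. The substitution $x=Q\rho/\ell$ gives $Q^2=\tau x+m^2x/(1-x)$ and $dQ^2/\Delta=dx/(1-x)$. Hence

$$\Phi(\tau)=\int_0^1dx\left[\frac{\tau+M^2}{x(1-x)\tau+xm^2+(1-x)M^2}-\frac{x^2\tau}{(1-x)\tau+m^2}\right]-1+\frac1{4c^2}.\tag{3.14}$$

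Finally we use the uniform estimate in (2.20), with $L=\ln(s/\hat s)+O(1)$ and $d\hat s\,d\Phi_2\to d\ln\hat s\,d\tau/8\pi$. The $\hat s$ integral gives $\frac12\ln^2s$. Letting $\Lambda\to\infty$, we obtain

$$\boxed{\ \lim_{s\to\infty}\frac{\sigma_{\rm sig}}{\ln^2(s/M^2)}=\frac{g^8c^4}{2048\,\pi^5}\int_0^\infty\frac{\Phi(\tau)^2\,d\tau}{(\tau+M^2)^2}.\ }\tag{3.15}$$

The limit is finite, positive and independent of the Higgs mass.

This calculation has two further consequences. First, $\int db\sum_{\rm pol}\|\hat T\|^2$ diverges at large $\hat s$. Since $\|\mathcal A\|_s^2/\ln s\to\|E\|^2\ge\|\hat T\|^2$, Fatou's lemma shows that the complete cross section satisfies $\sigma/\ln s\to\infty$.

Second, the discarded modes (3.13) do not vanish, so $\sum_{\rm pol}\|E-\hat T\|^2>0$ at large $\hat s$. This quantity is real analytic on the connected interior of the boson phase space, and is therefore positive almost everywhere. By (2.21), no fusion amplitude reproduces the complete amplitude to leading logarithmic accuracy.

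*The hard region*

Let $Q_1$, $Q_2$ and $m$ be of order $\zeta\sqrt{\hat s}$ with $\zeta\to0$, at fixed $c$ and at a fixed scattering angle different from $0$ and $\pi$. We may replace $D_H$ by $\hat s$, since the difference is a fusion amplitude and is kept exactly.

At fixed $k_{1\perp}$, $y$ and $\mathbf e_i$, the function $E$ is analytic near $p_{1\perp}=p_{2\perp}=m=0$. By (3.8) it is $O\big((Q_1+m)(Q_2+m)/\hat s\big)$. Its leading Taylor term is therefore bilinear in $(p_{1\perp},M)$ and $(p_{2\perp},M)$.

To identify this term, continue to complex momenta with $p_{i\perp}^2=-M^2$. There $W_i=0$, and $E$ is the on-shell amplitude contracted with $n_1$ and $n_2$. In the light-cone polarization basis of the first $W$,

$$\alpha n_1=M\epsilon_L-\epsilon_T(p_{1\perp}),\qquad \epsilon_L=\frac{p_1}M-\frac{Mn_2}\alpha,\qquad \epsilon_T(w_\perp)=w_\perp+\frac{w_\perp\cdot p_{1\perp}}\alpha\,n_2,$$

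and similarly for the second. The vectors $(-p_\perp,M)$ with $p_\perp^2=-M^2$ span three dimensions, and the on-shell amplitudes $\mathcal M_{ab}$ have a regular massless limit [12]. Thus

$$E=\frac2{\hat s}\sum_{a,b}(-p_{1\perp},M)_a\,(-p_{2\perp},M)_b\,\mathcal M_{ab}+O(\zeta^3).\tag{3.16}$$

In the $ZZ$ rest frame the $n_i$ lie within an angle $O(\zeta)$ of the collision axis. Up to relative corrections of this order, $p_{i\perp}=-Q_i\hat e(\phi_i)$, and the remaining variables and the factor $\cosh\eta-\cos\phi$ do not depend on the azimuths.

The leading term of (3.16) is then a fusion amplitude $T_{\rm EWA}$. Its components are the $\mathcal M_{ab}$, with a factor $M/Q_i$ for each longitudinal $W$, as in the prescription of [3]. Projecting gives $\|\hat T-T_{\rm EWA}\|=O(\zeta^3)$, whereas the leading term is of order $\zeta^2$. By (2.16), the agreement holds event by event at every $s$.

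## 4 Conclusions

We have defined the $W$-fusion signal as the fusion amplitude closest to the complete one, in the norm given by the cross section itself. At high energy this selects a unique tensor $\hat T$, determined by (2.10)–(2.13) and (2.18).

This carries the gauge-independent separation of [2] from the unpolarized squared matrix element to the polarized amplitude, so that the signal is automatically non-negative. The numerical evidence for good high energy behaviour is replaced by the bound (3.10) and the limit (3.15). Unlike the effective $W$ approximation, the construction needs no hierarchy between the virtualities and the $Z$ transverse momenta. Equation (2.21) shows that no other gauge choice, rearrangement or on-shell projection of the form (1.3) can do as well.

Our results are at tree level, and the bounds have been proved for the $ZZ$ final state. The bound (3.10) holds at all energies, but optimality is asymptotic in $\ln s$. We have made no numerical study, and the size of the remaining background at LHC energies is still to be determined.
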